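# An elementary proof of Gaussian fluctuations for random normal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the Ameur–Hedenmalm–Makarov central limit theorem for linear statistics in the bulk of the droplet, including the formula for the limiting mean. Beyond the classical description of the equilibrium potential, the analytic tools are Taylor's formula, the sub-mean-value inequality and Cauchy's integral formula. We use no cumulants, Ward identities, Hörmander estimates, off-diagonal kernel bounds or previously known kernel asymptotics.

## 1. The theorem

Write $\Delta=\partial\bar\partial$ and $dA=d^2z/\pi$. Let $Q:\mathbb C\to\mathbb R\cup\{+\infty\}$ be lower semicontinuous, with

$$Q(z)\ge\rho\log|z|^2\quad\text{for large }|z|,\tag{1}$$

and fix $0<\tau<\rho$. For $n<m\rho$, the eigenvalues $\lambda_1,\dots,\lambda_n$ of the random normal matrix model have the law

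$$\frac1{Z}\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_{j=1}^n e^{-mQ(\lambda_j)}\,dA(\lambda_j).$$

In [1], $Q$ is $C^\infty$ outside a finite set on which it equals $+\infty$. Let $\widehat Q$ be the upper envelope of the subharmonic minorants of $Q$ that are at most $\tau\log|z|^2+O(1)$ at infinity. The *droplet* is $S=\{Q=\widehat Q\}$, and its *bulk* is $S^\circ\cap\{\Delta Q>0\}$.

We use one classical fact about these objects ([17, Theorems I.1.3 and I.4.1]; see also [10]). The equilibrium measure $\sigma_\tau$ is a compactly supported probability measure, and

$$\widehat Q(z)=\text{const}+\tau\int\log|z-x|^2\,d\sigma_\tau(x).$$

Hence the bulk $U$, with $\sigma=\sigma_\tau$, satisfies the following hypothesis, which is all that we need.

> **(H)** The set $U$ is open, $Q\in C^4(U)$, and $\Delta Q>0$ on $U$. There are a compactly supported probability measure $\sigma$ and a constant $c$ such that
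> $$u(z)=c+\tau\int\log|z-x|^2\,d\sigma(x)$$
> satisfies $u\le Q$ on $\mathbb C$ and $u=Q$ on $U$.

For $g\in C_c^2(U)$ put

$$e_g=\frac12\int g\,\Delta\log\Delta Q\,dA,\qquad v_g^2=\frac14\int|\nabla g|^2\,dA.$$

**Theorem 1.** *Assume (H), let $g\in C^2_c(U)$ be real-valued, and set*

$$X=\sum_{j=1}^n g(\lambda_j)-m\int g\,\Delta Q\,dA.$$

*If $m\to\infty$ and $n/m\to\tau$, then for every real $t$,*

$$\log\mathbb E\,e^{tX}\longrightarrow te_g+\tfrac12t^2v_g^2.$$

*In particular, $X$ converges to $N(e_g,v_g^2)$ in distribution and with all moments.*

**Corollary** (the main theorem of [1]). *Let $Q$ be as in [1], and let $g$ be smooth with compact support in the bulk. If $m\to\infty$ and $n-m\tau\to0$, then*

$$\operatorname{fluct}_n g=\sum_{j=1}^n g(\lambda_j)-n\int g\,d\sigma_\tau$$

*converges in distribution to a Gaussian variable with mean $e_g$ and variance $v_g^2$.*

*Proof.* Applying $\Delta$ to $u=Q$ gives $\tau\,d\sigma_\tau=\Delta Q\,dA$ on $U$. Thus

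$$\operatorname{fluct}_ng-X=(m-n/\tau)\int g\,\Delta Q\,dA\to0.$$

This settles the case of real $g$. For complex $g$, apply the real case to all real linear combinations of $\operatorname{Re}g$ and $\operatorname{Im}g$ (Cramér–Wold). ∎

### Previous proofs

Rider and Virág [15] treated $Q=|z|^2$. For general potentials, the proofs known to me are the following.

* **Cumulants.** The proof in [1] combines combinatorial identities with a two-term near-diagonal expansion of the correlation kernel and with off-diagonal decay, both imported from [2, 5, 7]. It is written for real-analytic $Q$. The changes for smooth $Q$ are indicated in [1, §7.1].
* **Variance asymptotics.** Berman [6] treats $C^{1,1}$ potentials and Lipschitz test functions in any complex dimension, using the scaling limit and off-diagonal decay of the kernel, obtained from $\bar\partial$-estimates. His central limit theorem is centred at the expectation, so identifying $e_g$ is a separate step.
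* **Ward identities.** The paper [3] allows $g$ to cross the boundary of the droplet. It assumes that $Q$ and that boundary are real-analytic, and uses interior and exterior kernel estimates.
* **Free energy expansions.** Leblé–Serfaty [12], Bauerschmidt–Bourgade–Nikula–Yau [4] and Serfaty [18] treat all temperatures, with much heavier machinery.
* **Tilting.** The shortest route is sketched in [1, §7.2], following Johansson [11]. It reduces the theorem to a uniform two-term expansion of the one-point function of a perturbed potential. That expansion, and the stability of the droplet invoked for it, are left unproved there. The standard proofs of such expansions combine Hörmander's $L^2$ estimate with an approximate reproducing kernel [2, 5, 7] or with almost orthogonal peak sections [13, 16, 19].

### What is new

We keep the tilting reduction, which takes a few lines (§2). The difficulty lies in the expansion, and we prove it from scratch by two devices.

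1. **An explicit product kernel replaces Hörmander's theorem** (§3). One application of Cauchy's formula turns a local holomorphic function into a polynomial of degree less than $n$, with exponentially small error. Only the unperturbed potential $u$ enters, so no regularity or stability theory for the droplet is needed.
2. **Comparison with two radial weights replaces the construction of the kernel** (§4). After a cubic change of variable, the weight lies between two radial weights whose integrals agree to the required order. A single one-dimensional integral then gives both the mean and the variance.

The argument also gives more than the statement in [1]. It needs only $Q\in C^4$ near $\operatorname{supp}g$, $g\in C^2$ and $n/m\to\tau$. It does not cover the boundary case, other temperatures, or the lower regularity of [6].

Both devices have classical roots. Inserting weight factors in Cauchy's formula goes back to Hermite's interpolation formula and to Berndtsson–Andersson [8]. Ortega-Cerdà [14] solves $\bar\partial$ explicitly using holomorphic functions of prescribed growth. Our change of variable is Bochner's normal coordinate [9], used for peak sections by Tian [19], Ruan [16] and Lu [13]. The sub-mean-value bound is standard at leading order [5]. The contribution here is the form these ideas take in §§3–4 and the resulting proof, which to my knowledge is new.

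## 2. Reduction to an extremal problem

From now on $m\to\infty$ and $n/m\to\tau$. Let $\mathcal P_n$ be the space of holomorphic polynomials of degree less than $n$. For real $t$ put

$$\varphi=mQ-tg,\qquad \|F\|^2=\int|F|^2e^{-\varphi}\,dA.$$

Since $Q$ is bounded below and satisfies (1), this norm is finite on $\mathcal P_n$. Let $P_1,\dots,P_n$ be an orthonormal basis of $\mathcal P_n$. By the Cauchy–Schwarz inequality,

$$R_t(a):=\sum_{i=1}^n|P_i(a)|^2e^{-\varphi(a)}=\max_{0\ne p\in\mathcal P_n}\frac{|p(a)|^2e^{-\varphi(a)}}{\|p\|^2}.\tag{2}$$

The Vandermonde determinant is a constant multiple of $\det(P_i(\lambda_j))$. So the eigenvalue law, reweighted by $e^{tX}/\mathbb Ee^{tX}$, has density

$$\frac1{n!}\,|\det(P_i(\lambda_j))|^2\prod_je^{-\varphi(\lambda_j)}.$$

Expand the determinant and integrate out all variables but one. By orthonormality, each $\lambda_j$ has density $R_t/n$ under this law. As $X$ is bounded for fixed $m,n$, it follows that

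$$\frac d{dt}\log\mathbb Ee^{tX}=\frac{\mathbb E\,Xe^{tX}}{\mathbb E\,e^{tX}}=\int g\,(R_t-m\Delta Q)\,dA.\tag{3}$$

**Proposition 2.** *For each $T>0$, uniformly for $a\in\operatorname{supp}g$ and $|t|\le T$,*

$$R_t(a)=m\Delta Q(a)+\tfrac12\Delta\log\Delta Q(a)-t\Delta g(a)+o(1).$$

*Proof of Theorem 1 from Proposition 2.* Integration by parts gives $-\int g\Delta g\,dA=v_g^2$. So the right side of (3) tends to $e_g+tv_g^2$, locally uniformly in $t$. Integrate from $0$ to $t$. Convergence of moment generating functions on $\mathbb R$ implies convergence in distribution and convergence of all moments. ∎

It remains to prove Proposition 2.

## 3. Polynomial approximation by Cauchy's formula

This is the only step in the proof of Theorem 1 that uses the potential $u$.

**Lemma 3.** *Let $L\subset U$ be compact and let $\delta>0$. For all large $m$ the following holds. For every $F\in C^1(\mathbb C)$ supported in $L$ there is $p\in\mathcal P_n$ with*

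$$|F(z)-p(z)|\,e^{-mQ(z)/2}\le\frac{e^{2\delta m}}{1+|z|^2}\,\max_L\bigl(|\bar\partial F|\,e^{-mQ/2}\bigr),\qquad z\in\mathbb C.$$

*Proof.* **Discretizing the potential.** Choose points $x_1,x_2,\dots\in\operatorname{supp}\sigma$ whose empirical measures converge weakly to $\sigma$. Almost every independent sample from $\sigma$ will do. For $0<\eta\le1$ let

$$V(z)=c+\frac1m\sum_{j=1}^n\log\bigl(|z-x_j|^2+\eta\bigr).$$

We claim that $\eta$ can be fixed so that, for all large $m$,

$$V(z)+\tfrac2m\log(1+|z|^2)\le Q(z)+\delta\ \text{ on }\mathbb C,\qquad V\ge Q-\delta\ \text{ on }L.\tag{4}$$

Fix $\tau'\in(\tau,\rho)$. The points $x_j$ are bounded. So once $n+2\le m\tau'$, the left side of the first inequality is at most $C+\tau'\log(1+|z|^2)$, with $C$ independent of $m$ and $\eta$. By (1), that inequality therefore holds outside a closed disc $B\supset L$ that is independent of $m$ and $\eta$.

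To handle $B$, consider the continuous functions

$$u_\eta(z)=c+\tau\int\log\bigl(|z-x|^2+\eta\bigr)\,d\sigma(x).$$

As $\eta\downarrow0$ they decrease to $u\le Q$. Thus the open sets $\{u_\eta<Q+\delta/2\}$ increase and cover $B$. By compactness one of them contains $B$, and we fix that $\eta$. Then $V\to u_\eta$ pointwise by weak convergence, and uniformly on $B$ by equicontinuity. Since also $u_\eta\ge u=Q$ on $L$, both parts of (4) follow.

**The kernel.** Define

$$\omega(z,w)=\prod_{j=1}^n\frac{(z-x_j)\overline{(w-x_j)}+\eta}{|w-x_j|^2+\eta}.$$

This is a polynomial in $z$ of degree at most $n$, and $\omega(w,w)=1$. Hence

$$p(z)=\int\frac{1-\omega(z,w)}{z-w}\,\bar\partial F(w)\,dA(w)$$

belongs to $\mathcal P_n$. The Cauchy–Pompeiu formula $F(z)=\int(z-w)^{-1}\bar\partial F(w)\,dA(w)$ gives

$$F(z)-p(z)=\int_L\frac{\omega(z,w)}{z-w}\,\bar\partial F(w)\,dA(w).\tag{5}$$

Apply the Cauchy–Schwarz inequality in $\mathbb C^2$ to the vectors $(z-x_j,\sqrt\eta)$ and $(w-x_j,\sqrt\eta)$. Multiplying over $j$ yields $|\omega(z,w)|^2\le e^{m(V(z)-V(w))}$. By (4),

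$$|\omega(z,w)|\,e^{-mQ(z)/2}\le\frac{e^{\delta m}}{1+|z|^2}\,e^{-mQ(w)/2},\qquad z\in\mathbb C,\ w\in L.$$

Insert this in (5). The lemma follows because $\sup_z\int_L|z-w|^{-1}dA(w)$ is finite, hence at most $e^{\delta m}$ for large $m$. ∎

## 4. Proof of Proposition 2

Let $K=\operatorname{supp}g$ and $b_0=\min_K\Delta Q>0$. All constants and error terms in this section are uniform in $a\in K$ and $|t|\le T$.

### Step 1. The weight is almost radial

Write

$$y=z-a,\qquad q_{ij}=\frac{\partial^i\bar\partial^jQ(a)}{i!\,j!},\qquad b=q_{11}=\Delta Q(a),\qquad\gamma=\Delta g(a).$$

Define three holomorphic polynomials:

$$\zeta=y+\frac{q_{21}}b\,y^2+\frac{q_{31}}b\,y^3,\qquad h=\frac{q_{00}}2+\sum_{i=1}^4q_{i0}\,y^i,\qquad k=\frac{g(a)}2+\partial g(a)\,y+\frac{\partial^2g(a)}2\,y^2.$$

Since $q_{ji}=\overline{q_{ij}}$, Taylor's formula gives

$$Q-2\operatorname{Re}h=b|y|^2+2\operatorname{Re}\bigl(q_{21}y^2\bar y+q_{31}y^3\bar y\bigr)+q_{22}|y|^4+o(|y|^4).$$

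Up to $O(|y|^5)$, the expansion of $b|\zeta|^2$ has the same terms, with $|q_{21}|^2/b$ in place of $q_{22}$. As $|\zeta|/|y|\to1$ when $y\to0$, we obtain

$$Q-2\operatorname{Re}h=b|\zeta|^2+\kappa|\zeta|^4+o(|\zeta|^4),\qquad g-2\operatorname{Re}k=\gamma|\zeta|^2+o(|\zeta|^2),\tag{6}$$

where

$$\kappa=q_{22}-\frac{|q_{21}|^2}b=\frac14\Bigl(\Delta^2Q-\frac{|\partial\Delta Q|^2}{\Delta Q}\Bigr)(a)=\frac b4\,\Delta\log\Delta Q(a).\tag{7}$$

The remainders are uniform in $a$, because the fourth derivatives of $Q$ and the second derivatives of $g$ are uniformly continuous near $K$.

Choose $r>0$, independent of $a$, so small that $L=\{z:\operatorname{dist}(z,K)\le2r\}$ lies in $U$ and $|\zeta'-1|\le\frac12$ for $|y|\le2r$. On that disc $\zeta$ is injective and $|\zeta|\ge|y|/2$. Hence $\zeta$ maps a neighbourhood $D_a\subset L$ of $a$ conformally onto $\{|\zeta|<r\}$.

Put

$$f=\zeta'\,e^{mh-tk}.$$

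This function is holomorphic and zero-free on $D_a$, and $|f(a)|^2e^{-\varphi(a)}=1$. Since $dA(\zeta)=|\zeta'|^2dA(z)$, formula (6) gives the following inequalities between measures on $D_a$:

$$e^{-W_+(|\zeta|^2)}\,dA(\zeta)\ \le\ |f|^2e^{-\varphi}\,dA(z)\ \le\ e^{-W_-(|\zeta|^2)}\,dA(\zeta).\tag{8}$$

Here

$$W_\pm(s)=mbs+m\kappa s^2-t\gamma s\pm\varepsilon(s)\,(ms^2+s),$$

where $\varepsilon\ge0$ is a bounded nondecreasing function, independent of $a,t,m$, with $\varepsilon(s)\to0$ as $s\to0$.

We have $|W_\pm(s)-mbs|\le C(ms^2+s)$. So, after decreasing $r$ once and for all, we have for large $m$

$$|W_\pm(s)-mbs|\le\tfrac12mbs,\qquad0\le s\le r^2.\tag{9}$$

### Step 2. One integral

Let

$$I_\pm=\int_{|\zeta|<r}e^{-W_\pm(|\zeta|^2)}\,dA(\zeta)=\int_0^{r^2}e^{-W_\pm(s)}\,ds.$$

Substitute $s=x/m$. Then $W_\pm=bx+E_\pm/m$, where

$$E_\pm=\kappa x^2-t\gamma x\pm\varepsilon(x/m)(x^2+x).$$

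By (9), $|E_\pm|/m\le bx/2$. The inequality $|e^{-\theta}-1+\theta|\le\theta^2e^{|\theta|}$ therefore gives

$$mI_\pm=\int_0^{mr^2}e^{-bx}\Bigl(1-\frac{E_\pm}m\Bigr)dx+O(m^{-2})=\frac1b-\frac1m\Bigl(\frac{2\kappa}{b^3}-\frac{t\gamma}{b^2}\Bigr)+o\Bigl(\frac1m\Bigr).$$

In the last step we used $\int_0^{mr^2}e^{-b_0x}\varepsilon(x/m)(x^2+x)\,dx\to0$, which holds by dominated convergence. Taking reciprocals,

$$\frac1{I_\pm}=mb+\frac{2\kappa}b-t\gamma+o(1).\tag{10}$$

By (7), the right side is exactly the expression in Proposition 2. So it suffices to prove

$$\frac1{I_-}-o(1)\ \le\ R_t(a)\ \le\ \frac1{I_+}.$$

### Step 3. The upper bound

Let $p\in\mathcal P_n$. On $D_a$ write $p=G(\zeta)f$, with $G$ holomorphic in $\{|\zeta|<r\}$. The mean of $|G|^2$ over each circle centred at $0$ is at least $|G(0)|^2=|p(a)|^2e^{-\varphi(a)}$. Hence, by (8),

$$\|p\|^2\ge\int_{|\zeta|<r}|G(\zeta)|^2e^{-W_+(|\zeta|^2)}\,dA(\zeta)\ge|p(a)|^2e^{-\varphi(a)}\,I_+.$$

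By (2), $R_t(a)\le1/I_+$.

### Step 4. The lower bound

Fix a smooth function $\chi$, compactly supported in $\{|\zeta|<r\}$, with $0\le\chi\le1$ and $\chi=1$ on $\{|\zeta|\le r/2\}$. Let $F=\chi(\zeta)f$ on $D_a$ and $F=0$ elsewhere. By the normalization of $f$ and (8),

$$|F(a)|^2e^{-\varphi(a)}=1,\qquad\|F\|^2\le I_-.$$

The function $\bar\partial F=f\,\bar\partial(\chi\circ\zeta)$ is supported where $r^2/4\le|\zeta|^2<r^2$. There $W_-\ge mb_0r^2/8$ by (9). With $\delta=b_0r^2/64$, inequality (8) thus gives

$$|\bar\partial F|\,e^{-\varphi/2}\le Ce^{-4\delta m}.$$

Apply Lemma 3 with these $L$ and $\delta$, which do not depend on $a$ or $t$. Since $\varphi-mQ$ is uniformly bounded, for large $m$ we obtain $p\in\mathcal P_n$ with

$$|F(z)-p(z)|\,e^{-\varphi(z)/2}\le\frac{e^{-\delta m}}{1+|z|^2},\qquad z\in\mathbb C.$$

In particular $|p(a)|e^{-\varphi(a)/2}\ge1-e^{-\delta m}$. Also $\|F-p\|\le e^{-\delta m}$, because $\int(1+|z|^2)^{-2}dA=1$. Testing (2) with this $p$ gives

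$$R_t(a)\ge\Bigl(\frac{1-e^{-\delta m}}{\sqrt{I_-}+e^{-\delta m}}\Bigr)^2=\frac1{I_-}-o(1),$$

since $1/I_-=O(m)$ by (10). This proves Proposition 2, and with it Theorem 1 and the Corollary. ∎
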